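\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A $(3/4-\eps)$-Approximation Algorithm for\\ Maximum Weight 3-Path Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum weight 3-path packing problem asks for a heaviest partition of the $n$ vertices of a complete graph with non-negative edge weights into $n/3$ paths on three vertices. We give a deterministic polynomial-time $(3/4-\eps)$-approximation algorithm for every fixed $\eps>0$. This improves the ratio $10/17$ of Zhao and Xiao (2025), and also the ratio $2/3-\eps$ that follows from the weighted 3-set packing algorithm of Wang, Yu, and Yu (2026). The algorithm is a local search over packings of edges and 3-paths in which an exchange may keep one half of a 3-path. It controls the number of paths by also penalizing the use of more than $n/2$ edges. We show that the constant $3/4$ is tight for this algorithm. For the maximum weight 2-star packing problem, where the number of paths is unrestricted, we obtain the ratio $3/4$ from a single matching computation, improving the ratio $2/3$ of Babenko and Gusakov (STACS 2011).
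\end{abstract}

\section{Introduction}
A path with three vertices and two edges is called a \emph{3-path}. Let $G$ be a complete graph with non-negative edge weights whose number of vertices $n$ is divisible by 3. A \emph{3-path packing} of $G$ is a collection of $n/3$ vertex-disjoint 3-paths, and the Maximum Weight 3-Path Packing (MW3PP) problem asks for one of largest total weight. One can view it as dividing $n$ people into teams of three, where a team is valued by the ties between its leader and its two other members~\cite{BPRV18}. If single edges may be used as well as 3-paths, and their number is arbitrary, we obtain the maximum weight \emph{2-star packing} problem.

This paper improves the approximation ratios of both problems.

\subsection{Related work}
MW3PP is NP-hard by a result of Kirkpatrick and Hell~\cite{KH78}. Starting from cycle covers, Hassin and Rubinstein~\cite{HR06} obtained the ratio $0.5223-\eps$ with a randomized algorithm, and Tanahashi and Chen~\cite{TC10} obtained $0.5265-\eps$ deterministically. Bar-Noy \emph{et al.}~\cite{BPRV18} gave a matching-based algorithm with ratio $7/12$. Zhao and Xiao~\cite{ZX25} repaired its analysis and combined it with two further algorithms to reach $10/17\approx0.5882$.

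Every algorithm for weighted 3-Set Packing also applies to MW3PP. For that problem, local search gave the ratios $1/2-\eps$~\cite{AH98,Ber00}, $1/1.786$~\cite{TW23}, and $1/\sqrt3-\eps$~\cite{Thi23}. In 2026 this line of work overtook the specialized algorithms. Tong and Xu~\cite{TX26} obtained $1/1.6908\approx0.5914$, and Wang, Yu, and Yu~\cite{WYY26} obtained $2/3-\eps$ in time $n^{2^{O(1/\eps)}}$. To our knowledge, $2/3-\eps$ is the best previous ratio for MW3PP. Ratios of $3/4$ have been proved for restricted weights, namely for weights in $\{0,1\}$~\cite{BPRV18} and for metric weights~\cite{LY23}.

\subsection{Our results}
Our main result is a deterministic $(3/4-\eps)$-approximation algorithm for MW3PP with arbitrary non-negative weights (Theorem~\ref{thm:main}). Its running time is $n^{2^{O(1/\eps)}}$.

We present two algorithms. The first finds a $3/4$-approximate 2-star packing in $O(n^3)$ time (Theorem~\ref{thm:star}). It responds to a question of Zhao and Xiao~\cite{ZX25}, who asked for better constructions of 2-star packings. It does not give the same ratio for MW3PP, because its output may have more than $n/3$ components.

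The second algorithm proves the main result and does not depend on the first. It is a local search over 2-star packings, and it rests on two ideas. First, a set packing algorithm deletes every 3-path that meets an inserted 3-path, whereas we may delete one edge of a 3-path and attach a new edge to the other. We construct exchanges of bounded size that together insert every optimal edge six times and delete the current solution about eight times. This gives the constant $6/8$. Second, such exchanges may increase the number of components. We show that they do not do so on average when the solution has at least $n/3$ components and at most $n/2$ edges. The search therefore penalizes edges beyond $n/2$, even though a 3-path packing has $2n/3$ edges. This restriction does not lower the ratio, since $n/2$ is exactly $3/4$ of $2n/3$. We also show that the ratio of the second algorithm is no better than $3/4$ (Theorem~\ref{thm:tight}).

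Several tools come from earlier work. Comparing two packings through large exchanges of bounded size goes back to Hurkens and Schrijver~\cite{HS89} and Arkin and Hassin~\cite{AH98}. We split an exchange with repeated elements according to their multiplicities, as in the projection step of Wang, Yu, and Yu~\cite{WYY26}, and we bound its size by the shifting technique of Baker~\cite{Bak94}. Counting one edge of each optimal star twice is an idea of Babenko and Gusakov~\cite{BG11} that is also used in~\cite{ZX25}.

\subsection{Further related work}
For packing stars with at most $T$ edges in an edge-weighted graph, Babenko and Gusakov~\cite{BG11} obtained the ratio $\frac49\cdot\frac{T+1}{T}$. For $T=2$ this is $2/3$, and we know of no better previous bound. Kutiel and Rawitz~\cite{KR17} used local search to obtain the ratio $1/2$ for Maximum Carpool Matching, a directed star packing problem with capacities.

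For weighted $k$-Set Packing with large $k$, Hu \emph{et al.}~\cite{HMWZC26} and Hajiaghayi and Mittal~\cite{HM26} recently obtained the ratio $(4-o(1))/k$, together with matching hardness results. These bounds are asymptotic in $k$.

\section{Preliminaries}
Let $G=(V,E)$ be the input graph, with $n$ vertices and weights $w:E\to\mathbb{Q}_{\ge0}$. For $F\subseteq E$, let $w(F)$ be its total weight and $V(F)$ the set of its endpoints. We write $xyz$ for the 3-path with edges $xy$ and $yz$. We fix an optimal 3-path packing $P^*$ and denote its weight by $\OPT$. We may suppose that $\OPT>0$, since otherwise all weights are zero. The symmetric difference of two sets is denoted by $\sd$, and $a_+\coloneqq\max\{a,0\}$. Running times count arithmetic operations. A maximum weight matching, with or without a prescribed size, can be computed in $O(n^3)$ time~\cite{Gab74,Law76}.

A \emph{2-star packing} is an edge set $A\subseteq E$ such that every component of $(V(A),A)$ is a single edge or a 3-path. It need not cover all vertices. Its components are called \emph{stars}, and their number is
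\[
s(A)=|V(A)|-|A|.
\]
We measure the excess of stars and the excess of edges by
\[
p(A)\coloneqq s(A)-\frac n3\qquad\text{and}\qquad q(A)\coloneqq|A|-\frac n2 .
\]

\begin{lemma}\label{lem:complete}
From any 2-star packing $A$, one can compute in polynomial time a 3-path packing $P$ with $w(P)\ge w(A)-\frac3n\,p(A)_+\cdot\OPT$.
\end{lemma}
\begin{proof}
Suppose first that $s(A)\le n/3$, and let $a$ be the number of stars that are single edges. There are $n-3s(A)+a\ge a$ uncovered vertices. Attach one of them to each single edge, and divide the others into 3-paths. No weight is lost.

If $s(A)>n/3$, apply this procedure to the $n/3$ heaviest stars. As they extend to a 3-path packing, their total weight is at most $\OPT$. Hence each of the $p(A)$ discarded stars weighs at most $3\,\OPT/n$.
\end{proof}

Let $W$ be the maximum weight of a matching with $n/3$ edges.

\begin{lemma}\label{lem:W}
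We have $\OPT/2\le W\le\OPT$. Moreover, $w(A)\le3W$ for every 2-star packing $A$.
\end{lemma}
\begin{proof}
Taking a heavier edge from each path of $P^*$ shows that $W\ge\OPT/2$. Lemma~\ref{lem:complete}, applied to a matching with $n/3$ edges, gives $W\le\OPT$. Finally, $s(A)\le n/2$, so $p(A)\le n/6$, and Lemma~\ref{lem:complete} gives $w(A)\le\frac32\OPT\le3W$.
\end{proof}

\section{The First Algorithm}
Our first algorithm, Alg.1, computes a 2-star packing. In this section only, $G$ need not be complete and $n$ is arbitrary.

\medskip
\noindent\textbf{Step~1.} Construct a graph $G'$ with two copies $v^-,v^+$ of each vertex $v$. For each edge $uv\in E$, add the \emph{double} edge $u^-v^-$ of cost $2w(uv)$, and the edges $u^-v^+$ and $v^-u^+$, each of cost $w(uv)$. Denote the cost function by $c$.

\noindent\textbf{Step~2.} Compute a maximum cost matching $M$ in $G'$. Identifying the two copies of each vertex turns $M$ into a multigraph $F$ on $V$ of maximum degree at most 2.

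\noindent\textbf{Step~3.} By dynamic programming on the paths and cycles of $F$, find a heaviest 2-star packing $S$ that uses only edges of $F$, and return it.
\medskip

The structure found in Step~2 resembles a matching forest in the sense of Giles~\cite{Gil82}, except that degrees are bounded and cycles are allowed.

\subsection{The analysis}
For a 2-star packing $A$, let $m(A)$ be the sum, over its stars, of the largest edge weight in the star.

\begin{lemma}\label{lem:relax}
Every 2-star packing $A$ satisfies $c(M)\ge w(A)+m(A)$.
\end{lemma}
\begin{proof}
For each single-edge star $xy$ of $A$, take $x^-y^-$. For each 3-path $xyz$ of $A$, written so that $w(xy)\ge w(yz)$, take $x^-y^-$ and $z^-y^+$. These edges form a matching of cost $w(A)+m(A)$.
\end{proof}

\begin{lemma}\label{lem:round}
We have $w(S)\ge\frac12c(M)$.
\end{lemma}
\begin{proof}
Every edge of $M$ uses a copy of the form $v^-$, and a double edge uses two. In each component of $F$, the number of edges plus the number of double edges is therefore at most the number of vertices. So a cycle has no double edge, and a path has at most one.

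It suffices to find, in each component, two 2-star packings such that a double edge lies in both and every other edge lies in exactly one. If there is no double edge, assign the edges alternately to the two packings. Each packing is then a matching, except that on an odd cycle one of them contains one 3-path. On a cycle of length two, each packing receives one of the parallel edges.

Otherwise the component is a path with edges $\dots,e_{-1},e_0,e_1,\dots$ in this order, where $e_0$ is double. Take
\[
\{e_0\}\cup\{e_1,e_3,\dots\}\cup\{e_{-2},e_{-4},\dots\}
\quad\text{and}\quad
\{e_0\}\cup\{e_{-1},e_{-3},\dots\}\cup\{e_2,e_4,\dots\}.
\]
Neither set contains three consecutive edges, so both are 2-star packings.
\end{proof}

\begin{theorem}\label{thm:star}
Alg.1 is a $3/4$-approximation algorithm for maximum weight 2-star packing, and it runs in $O(n^3)$ time.
\end{theorem}
\begin{proof}
For an optimal 2-star packing $A$ we have $m(A)\ge w(A)/2$. Lemmas~\ref{lem:relax} and~\ref{lem:round} give $w(S)\ge\frac12(w(A)+m(A))\ge\frac34w(A)$. The matching computation dominates the running time.
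\end{proof}

\begin{remark}
The third algorithm of Zhao and Xiao~\cite{ZX25} is analyzed through the bound $w(S)\ge\frac49(w(A)+m(A))$. Using Alg.1 there replaces $\frac49$ by $\frac12$.
\end{remark}

\section{The Second Algorithm}
We return to MW3PP. Fix $0<\eps<1$, and set
\[
k\coloneqq\lceil7/\eps\rceil\qquad\text{and}\qquad\ell\coloneqq3k\cdot4^k .
\]
A 2-star packing $B$ is a \emph{neighbor} of a 2-star packing $A$ if $|A\sd B|\le\ell$. The \emph{penalty} and the \emph{potential} of $A$ are
\[
\Psi(A)\coloneqq p(A)_+^2+q(A)_+^2\qquad\text{and}\qquad
\Phi(A)\coloneqq w(A)-\frac{kW}{n^2}\,\Psi(A).
\]
Our second algorithm, Alg.2, has three steps.

\medskip
\noindent\textbf{Step~1.} If $n<64k^2\ell^2$, find an optimal solution by enumeration and stop. Otherwise compute $W$ and set $A\coloneqq\emptyset$.

\noindent\textbf{Step~2.} While $A$ has a neighbor $B$ with $\Phi(B)\ge\Phi(A)+\frac{W}{32kn}$, replace $A$ by any such $B$.

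\noindent\textbf{Step~3.} Turn $A$ into a 3-path packing $P$ by Lemma~\ref{lem:complete}, and return $P$.
\medskip

In the rest of this section, $A$ is an arbitrary 2-star packing. We use $P^*$ to construct a list of neighbors of $A$, and we bound the total change of $w$, $p$, and $q$ over this list. The construction is needed only for the analysis.

\subsection{The exchanges}
Call the middle vertex of a 3-path of $A$ a \emph{hub}, and let $H$ be the set of hubs. A vertex outside $H$ lies on at most one edge of $A$, and no edge of $A$ joins two hubs. We split $P^*$ into three classes:
\begin{itemize}
\item $P^*_1$ contains the paths $xyz$ with no hub;
\item $P^*_2$ contains the paths $xyz$ in which $y$ is a hub;
\item $P^*_3$ contains the paths $xyz$ in which $y$ is not a hub, but at least one of $x$ and $z$ is.
\end{itemize}
For now, fix for each path of $P^*$ which of its two ends is called $x$.

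A \emph{half-edge} is a pair $(v,e)$ with $e\in A$ and $v\in e$. The two half-edges at a hub $v$ are denoted by $v_1$ and $v_2$, in any order. If $v\in V(A)\setminus H$, its only half-edge is $v_1$, and $v_2$ does not exist. If $v\notin V(A)$, neither exists.

For each path $xyz\in P^*$ we create the \emph{units} listed in Table~\ref{tab:units}. A unit $u$ has a \emph{piece} $Q_u\subseteq\{xy,yz\}$, which is to be inserted. It \emph{needs} certain half-edges, whose edges are to be deleted. It \emph{borrows} at most one of the half-edges that it needs, and it \emph{owns} all the others. Symbols of half-edges that do not exist are ignored. In particular, a unit listed as borrowing a nonexistent half-edge is still created, and it borrows nothing. Informally, a unit pays for the deletions that it owns, and it relies on an owner at the other end of the edge for the deletion that it borrows.

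\begin{table}[ht]
\centering
\begin{tabular}{cccccl}
\toprule
Row & Class & Units & Piece & Each unit needs & The units borrow, in order\\
\midrule
1 & $P^*_1$ & 3 & $\{xy,yz\}$ & $x_1,y_1,z_1$ & $x_1;\ y_1;\ z_1$\\
\midrule
2 & $P^*_2$ & 3 & $\{xy\}$ & $x_1,x_2,y_1$ & $x_1;\ x_2;\ y_1$\\
3 & $P^*_2$ & 3 & $\{yz\}$ & $z_1,z_2,y_2$ & $z_1;\ z_2;\ y_2$\\
\midrule
4 & $P^*_3$ & 2 & $\{xy,yz\}$ & $x_1,x_2,y_1,z_1,z_2$ & $y_1;\ y_1$\\
5 & $P^*_3$ & 2 & $\{xy\}$ & $x_1,y_1$ & $x_1;\ x_1$\\
\bottomrule
\end{tabular}
\caption{The units created for a path $xyz\in P^*$.}
\label{tab:units}
\end{table}

We arrange the units of each path in ordered lists, called \emph{chains}. Each of Rows~1, 2, and~3 gives one chain. Rows~4 and~5 together give one chain, in which the units of Row~4 come first.

\begin{lemma}\label{lem:units}
The units have the following properties.
\begin{enumerate}
\item[(a)] There are at most $2n$ units. Each needs at most five half-edges and owns at most four.
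\item[(b)] Every half-edge is owned by exactly two units and borrowed by at most two units.
\item[(c)] A half-edge needed by a unit is needed by all earlier units of its chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the $n/3$ paths has at most six units, and the rest of (a) and (c) can be read from the table. For (b), a half-edge at $v$ is needed only by units of the path of $P^*$ through $v$. If this path is in $P^*_1\cup P^*_2$, the half-edge appears in exactly one of its rows, where one unit borrows it and two own it. If the path is in $P^*_3$, the half-edges at $x$ and $z$ are owned exactly by the two units of Row~4, and $y_1$ exactly by the two units of Row~5. Only $x_1$ and $y_1$ are borrowed there, twice each.
\end{proof}

We now define a directed graph $D$ whose nodes are the units. For each half-edge $(v,e)$ with $e=vv'$, choose an injective map from the units that borrow $(v,e)$ to the units that own $(v',e)$. Such a map exists by Lemma~\ref{lem:units}(b). Draw an arc from each borrower to its image, with \emph{label} $e$ and weight $w(e)$. Loops are allowed.

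Every node of $D$ has out-degree at most 1 and, by Lemma~\ref{lem:units}(a), in-degree at most 4. Every edge of $A$ labels at most four arcs, so the arcs have total weight at most $4w(A)$. By a component of $D$ we mean a weakly connected component.

\begin{lemma}\label{lem:cut}
One can remove arcs of total weight at most $\frac8kw(A)$ from $D$ so that every remaining component has at most $k4^k/3$ nodes.
\end{lemma}
\begin{proof}
Since out-degrees are at most 1, the directed cycles of $D$ are node-disjoint. Remove a lightest arc from each cycle with at least $k$ arcs. This costs at most $\frac4kw(A)$. Now each component has a unique \emph{core}, which is either a node of out-degree 0 or a directed cycle with fewer than $k$ nodes, and each of its nodes has a directed path to the core. The \emph{depth} of a node is its distance to the core.

For $j\in\{1,\dots,k\}$, consider the arcs whose tail has a positive depth congruent to $j$ modulo $k$. These $k$ sets are disjoint, so one of them weighs at most $\frac4kw(A)$. Remove it. Each resulting component has a core of at most $k$ nodes, which all of its nodes reach within $k-1$ arcs. It therefore has at most $k(1+4+\dots+4^{k-1})\le k4^k/3$ nodes.
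\end{proof}

Call the removed arcs \emph{cut}, and let $d(e)\le4$ be the number of cut arcs with label $e$. Let $\mathcal C$ be the partition of the units into the remaining components. For $C\in\mathcal C$ and $e=vv'\in A$, define
\begin{align*}
r_C(e)\coloneqq{}&\#\{\text{units of $C$ that own $(v,e)$}\}+\#\{\text{units of $C$ that own $(v',e)$}\}\\
&+\#\{\text{cut arcs with label $e$ and tail in $C$}\}.
\end{align*}
By Lemmas~\ref{lem:units}(b) and~\ref{lem:cut},
\begin{equation}\label{eq:r}
\sum_{C\in\mathcal C}r_C(e)=4+d(e)\le8
\qquad\text{and}\qquad
\sum_{e\in A}d(e)w(e)\le\frac8kw(A).
\end{equation}

A component may contain several units of one chain, and these cannot be inserted together. We separate them as follows. A unit $u\in C$ has \emph{level} $j$ if it is the $j$-th among the units of its chain that belong to $C$. Levels are at most 4. For $C\in\mathcal C$ and $j\in\{1,\dots,8\}$, let $U_{C,j}$ be the set of units of $C$ of level $j$, and define
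\[
I_{C,j}\coloneqq\bigcup_{u\in U_{C,j}}Q_u,\qquad
R_{C,j}\coloneqq\{e\in A: r_C(e)\ge j\},\qquad
B_{C,j}\coloneqq(A\setminus R_{C,j})\cup I_{C,j}.
\]
The set $U_{C,j}$ contains at most one unit from each chain. Two of its units can thus come from the same path only if one is from Row~2 and the other from Row~3. In particular, the pieces forming $I_{C,j}$ are edge-disjoint.

\subsection{The analysis}
We first check that each exchange deletes the edges that its units need, and then that it is feasible.

\begin{lemma}\label{lem:level}
If a unit of $U_{C,j}$ needs the half-edge $(v,e)$, then $e\in R_{C,j}$.
\end{lemma}
\begin{proof}
Let $e=vv'$. By Lemma~\ref{lem:units}(c), at least $j$ units of $C$ need $(v,e)$. Those that own it are counted by the first term of $r_C(e)$. Those that borrow it along an arc that is not cut are mapped injectively to owners of $(v',e)$ in $C$, so their number is at most the second term. Those that borrow it along a cut arc number at most the third term. Hence $r_C(e)\ge j$.
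\end{proof}

In the next two lemmas we fix $C$ and $j$, and write $U,I,R,B$ for $U_{C,j},I_{C,j},R_{C,j},B_{C,j}$.

\begin{lemma}\label{lem:feasible}
The sets $I$ and $A\setminus R$ are disjoint, and $B$ is a neighbor of $A$.
\end{lemma}
\begin{proof}
Call a vertex \emph{free} if it lies on no edge of $A\setminus R$. Each component of $I$ lies within one path $xyz$ of $P^*$. By Lemma~\ref{lem:level} and Table~\ref{tab:units}, there are two cases.

\textbf{Case~1: the component is the whole path $xyz$.} It comes from a unit of Row~1, from a unit of Row~4, or from one unit of Row~2 and one of Row~3. In each case these units need all half-edges at $x$, $y$, and $z$. So all three vertices are free.

\textbf{Case~2: the component is a single edge.} If it comes from Row~2 or Row~3, its endpoint other than $y$ is free, and the hub $y$ has lost at least one edge. If it comes from Row~5, then $y$ is free, and $x$ is either free or a hub that has lost one edge.

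Thus every edge of $I$ has a free endpoint, which gives $I\cap(A\setminus R)=\emptyset$. Moreover, every vertex of $V(I)\setminus H$ is free.

Suppose that a component of $I$ meets $A\setminus R$. Then it is a single edge $av$, where $a$ is free and $v$ is a hub with exactly one edge $vv'$ in $A\setminus R$. The vertex $v'$ is not a hub, so it has no other edge in $A$. As it is neither a hub nor free, it is not in $V(I)$. Hence $avv'$ is a component of $B$. Every other component of $B$ is a component of $I$ or of $A\setminus R$. So $B$ is a 2-star packing.

Finally, every edge of $R$ has a half-edge that is needed by a unit of $C$. Therefore $|A\sd B|\le|R|+|I|\le5|C|+2|C|\le\ell$, by Lemmas~\ref{lem:units}(a) and~\ref{lem:cut}.
\end{proof}

Next we bound the change in the number of stars. Let $A_1$ be the set of edges of $A$ that form a star on their own. For a unit $u$, let $\sigma(u)\coloneqq1-|V(Q_u)\cap H|$.

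\begin{lemma}\label{lem:stars}
We have $s(B)-s(A)\le\sum_{u\in U}\sigma(u)-|R\cap A_1|$.
\end{lemma}
\begin{proof}
All hubs are covered by $A$, and deleting $R$ uncovers every vertex of $V(R)\setminus H$. Hence
\[
|V(B)|-|V(A)|\le|V(I)\setminus H|-|V(R)\setminus H|.
\]
An edge of $A_1$ has two endpoints outside $H$, every other edge of $A$ has one, and all these endpoints are distinct. So $|V(R)\setminus H|=|R|+|R\cap A_1|$. By Lemma~\ref{lem:feasible}, $|B|-|A|=|I|-|R|$. It follows that
\begin{align*}
s(B)-s(A)&\le|V(I)\setminus H|-|I|-|R\cap A_1|\\
&\le\sum_{u\in U}\bigl(|V(Q_u)\setminus H|-|Q_u|\bigr)-|R\cap A_1|,
\end{align*}
where the second inequality uses that the pieces are edge-disjoint. Each piece is a path, so $|V(Q_u)|=|Q_u|+1$, and the term for $u$ equals $\sigma(u)$.
\end{proof}

We can now sum over all exchanges.

\begin{lemma}\label{lem:exchange}
For every 2-star packing $A$ there is a list $B_1,\dots,B_N$ of neighbors of $A$, with repetitions allowed and $N\le32n$, such that
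\begin{align}
\sum_{i=1}^N\bigl(w(B_i)-w(A)\bigr)&\ge6\,\OPT-\Bigl(8+\frac{16}k\Bigr)w(A),\label{eq:w}\\
\sum_{i=1}^N\bigl(q(B_i)-q(A)\bigr)&\le-8q(A),\label{eq:q}\\
\sum_{i=1}^N\bigl(p(B_i)-p(A)\bigr)&\le4q(A)-12p(A).\label{eq:p}
\end{align}
\end{lemma}
\begin{proof}
Carry out the whole construction twice. In the second run, swap the names $x$ and $z$ on every path of $P^*$. The list consists of all sets $B_{C,j}$ from both runs. They are neighbors of $A$ by Lemma~\ref{lem:feasible}, and there are at most $2\cdot2n\cdot8=32n$ of them.

Over the two runs, every edge of $P^*$ lies in the pieces of exactly six units. The count is $3+3$ in the classes $P^*_1$ and $P^*_2$, and it is $4+2$ or $2+4$ in the class $P^*_3$. Every unit takes part in exactly one exchange. So every edge of $P^*$ lies in exactly six of the sets $I_{C,j}$.

By~\eqref{eq:r}, in each run an edge $e\in A$ lies in exactly $4+d(e)$ of the sets $R_{C,j}$. Over the two runs, every edge of $A$ is therefore deleted at least eight times, and the total deleted weight is at most $(8+16/k)w(A)$. Lemma~\ref{lem:feasible} gives $w(B_{C,j})-w(A)=w(I_{C,j})-w(R_{C,j})$, so~\eqref{eq:w} follows. Counting edges in the same way gives
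\[
\sum_{i=1}^N\bigl(|B_i|-|A|\bigr)\le6\cdot\frac{2n}3-8|A|=-8q(A),
\]
which is~\eqref{eq:q}.

For~\eqref{eq:p}, consider a path $xyz\in P^*$ that contains $h$ hubs. We claim that the sum of $\sigma(u)$ over its units in both runs is at most $6-4h$.

\textbf{Case~1: $xyz\in P^*_1$.} Here $h=0$, and there are six units with $\sigma(u)=1$. The sum is 6.

\textbf{Case~2: $xyz\in P^*_2$.} There are twelve units. The hub $y$ lies in all twelve pieces, and each of $x$ and $z$ lies in six. The sum is $12-12-6(h-1)=6-6h\le6-4h$.

\textbf{Case~3: $xyz\in P^*_3$.} There are eight units. The vertex $y$ is not a hub, and each of $x$ and $z$ lies in six pieces. The sum is $8-6h$, which is at most $6-4h$ because $h\ge1$.

So the sum of $\sigma(u)$ over all units of both runs is at most $2n-4|H|$. From $s(A)=|H|+|A_1|$ and $|A|=2|H|+|A_1|$ we get $|H|=|A|-s(A)$ and $|A_1|=2s(A)-|A|$. Since every edge of $A_1$ is deleted at least eight times, Lemma~\ref{lem:stars} gives
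\begin{align*}
\sum_{i=1}^N\bigl(s(B_i)-s(A)\bigr)&\le2n-4|H|-8|A_1|\\
&=2n+4|A|-12s(A)=4q(A)-12p(A).\qedhere
\end{align*}
\end{proof}

The term $4q(A)$ in~\eqref{eq:p} is the reason why Alg.2 penalizes edges as well as stars.

\section{The Trade-Off}
It remains to balance the weight against the penalty. The coefficient $kW/n^2$ has to be small enough that the penalty does not block the exchanges, and large enough that it pays for the stars discarded in Step~3.

\begin{lemma}\label{lem:potential}
Let $n\ge64k^2\ell^2$, and let $A$ be the 2-star packing at the end of Step~2 of Alg.2. Then $\Phi(A)\ge\bigl(\frac34-\frac2k\bigr)\OPT$.
\end{lemma}
\begin{proof}
Take $B_1,\dots,B_N$ from Lemma~\ref{lem:exchange}, and write $p=p(A)$ and $q=q(A)$. Clearly $|q(B_i)-q|\le\ell$. Deleting an edge from a 2-star packing lowers the number of stars by 0 or 1. Comparing both $A$ and $B_i$ with $A\cap B_i$ therefore shows that $|p(B_i)-p|\le\ell$.

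For all real numbers $a$ and $b$, we have $(a+b)_+^2\le(a_++b)^2=a_+^2+2a_+b+b^2$. Together with~\eqref{eq:q} and~\eqref{eq:p}, this gives
\begin{align*}
\sum_{i=1}^N\bigl(\Psi(B_i)-\Psi(A)\bigr)
&\le2p_+(4q-12p)+2q_+(-8q)+2N\ell^2\\
&\le8p_+q_+-24p_+^2-16q_+^2+64n\ell^2\\
&\le-12\,\Psi(A)+64n\ell^2,
\end{align*}
where the last step uses $8p_+q_+\le4p_+^2+4q_+^2$. The assumption on $n$ gives $\frac{kW}{n^2}\cdot64n\ell^2\le W/k$. Using~\eqref{eq:w}, and then $8+16/k\le12$, we obtain
\begin{align*}
\sum_{i=1}^N\bigl(\Phi(B_i)-\Phi(A)\bigr)
&\ge6\,\OPT-\Bigl(8+\frac{16}k\Bigr)w(A)+12\,\frac{kW}{n^2}\Psi(A)-\frac Wk\\
&\ge6\,\OPT-\Bigl(8+\frac{16}k\Bigr)\Phi(A)-\frac Wk .
\end{align*}
Since Step~2 has stopped, the left-hand side is at most $32n\cdot\frac W{32kn}=W/k$. As $W\le\OPT$, we conclude that
\[
\Phi(A)\ge\frac{6-2/k}{8+16/k}\,\OPT=\Bigl(\frac34-\frac7{4k+8}\Bigr)\OPT\ge\Bigl(\frac34-\frac2k\Bigr)\OPT.\qedhere
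\]
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $0<\eps<1$, Alg.2 is a deterministic $(3/4-\eps)$-approximation algorithm for MW3PP, and it runs in time $n^{2^{O(1/\eps)}}$.
\end{theorem}
\begin{proof}
If $n<64k^2\ell^2$, then Step~1 returns an optimal solution in time $n^{O(n)}\le n^{O(k^2\ell^2)}$. Otherwise, let $A$ be the packing at the end of Step~2, and let $\xi\coloneqq p(A)_+/n$. Then
\begin{align*}
w(P)&\ge w(A)-3\xi\cdot\OPT\\
&\ge\Phi(A)+\Bigl(\frac k2\xi^2-3\xi\Bigr)\OPT\\
&\ge\Bigl(\frac34-\frac2k-\frac9{2k}\Bigr)\OPT\ \ge\ \Bigl(\frac34-\eps\Bigr)\OPT.
\end{align*}
The first inequality is Lemma~\ref{lem:complete}. The second uses $w(A)\ge\Phi(A)+kW\xi^2$ and $W\ge\OPT/2$. The third uses Lemma~\ref{lem:potential} and the fact that $\frac k2\xi^2-3\xi$ is smallest at $\xi=3/k$. The last holds because $k\ge7/\eps$.

The potential starts at 0, never exceeds $3W$ by Lemma~\ref{lem:W}, and grows by at least $W/(32kn)$ in each iteration. So Step~2 has at most $96kn$ iterations. Each examines $n^{O(\ell)}$ edge sets. The time bound follows from $k^2\ell^2=2^{O(1/\eps)}$.
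\end{proof}

We end with a worst case, which shows that a larger constant $\ell$ cannot give a ratio above $3/4$.

\begin{theorem}\label{thm:tight}
For all positive integers $k$ and $\ell$, there is an instance on which some execution of Alg.2 with these parameters returns a packing of weight at most $\frac34\OPT$.
\end{theorem}
\begin{proof}
We use the standard fact that every finite graph has finite covering graphs of arbitrarily large girth. Let $\Gamma$ be an $r$-fold cover of $K_{3,3}$ with girth greater than $5\ell$. It is a cubic bipartite graph with $3r$ left nodes and $3r$ right nodes. Fix one right node of $K_{3,3}$, and call the $r$ nodes above it \emph{heavy}. Each left node has exactly one heavy neighbor.

The edges of $\Gamma$ become vertices of $G$, and the three edges at each node of $\Gamma$ are joined into a 3-path of $G$. At a left node, both edges of this path have weight 1, and its middle vertex is the edge of $\Gamma$ that leads to the heavy neighbor. Let $A$ be the union of these $3r$ paths. At a right node the order is arbitrary, and both edges have weight 2 if the node is heavy and weight 1 otherwise. Add further vertices until $n\ge\max\{12r,64k^2\ell^2\}$ and $3\mid n$. All other edges have weight 0.

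We have $w(A)=6r$ and $\Psi(A)=0$, while the paths at the right nodes show that $\OPT\ge8r$. Every edge of weight 2 joins two hubs of $A$. The edges of positive weight contain no cycle of length at most $5\ell$. Indeed, the vertices at which such a cycle passes from one 3-path to another would form a closed trail of length at most $5\ell$ in $\Gamma$.

Step~2 can reach $A$ by inserting its paths one at a time, since each insertion gains 2 and $W\le2n/3$. From $A$, Step~3 adds only edges of weight 0. As $\Phi(A)=w(A)$ and $\Phi\le w$, it remains to show that $w(B)\le w(A)$ for every neighbor $B$ of $A$.

Let $I$ be the set of edges of positive weight in $B\setminus A$. Together with the paths of $A$ that it touches, $I$ forms a graph with at most $5\ell$ edges, which is therefore a forest. Contract these paths and root each resulting tree. Every $f\in I$ then joins a parent path to a child path $T_f$, and different edges have different child paths. Each $T_f$ has lost at least one edge, since otherwise $B$ would have a component with at least four vertices.

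Charge $w(f)$ to the lost edges of $T_f$. They pay for $f$ in full unless $w(f)=2$ and $T_f$ has lost only one edge. In that case, $f$ and the remaining edge of $T_f$ form a 3-path of $B$. The other endpoint of $f$ is the hub of the parent path $T$, and it lies on no further edge of $B$. Hence $T$ has lost both of its edges, and $f$ is the only edge of weight 2 in $I$ that touches $T$. So $T$ is charged at most 1 as a child, and it can pay the missing amount 1 for $f$. Therefore $w(I)\le w(A\setminus B)$, that is, $w(B)\le w(A)$.
\end{proof}

\section{Conclusion}
We have raised the approximation ratio for MW3PP to $3/4-\eps$, and the ratio for maximum weight 2-star packing to $3/4$. By Theorem~\ref{thm:tight}, passing $3/4$ requires more than larger exchanges of constant size. The instance in its proof has optimal edges that are twice as heavy as the current edges next to them. A potential that favors heavy edges, as in~\cite{Ber00,WYY26}, is therefore a natural candidate.

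Two further questions remain. The running time of Alg.2 grows quickly with $1/\eps$, and we do not know whether a few matching computations suffice to obtain $3/4$ for MW3PP, as they do for 2-star packing. We also do not know whether exchanges that keep parts of paths can improve the ratio $3/4$ of Hassin and Rubinstein~\cite{HR97} for packing paths on four vertices.

\end{document}
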